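# Exponentially Accurate Damping Layers for Small Lattices: Absorbing Oscillon Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adiabatic damping method of Gleiser and Sornborger removes the radiation of an oscillon with a layer of friction. We determine the best accuracy that such a layer can reach, up to a constant in the exponent. On radial lattices in one, two and three dimensions we construct a positive friction profile of width $L$ that reflects linear waves with amplitude at most $e^{-cL}$ over a whole frequency band, uniformly in the lattice spacing. No friction profile does better than $e^{-CL}$. Stretching a fixed profile, as in the original method and its smoother variants, never gives exponential accuracy. Friction alone therefore reaches reflection $\epsilon$ with $O(\log(1/\epsilon))$ sites, the best order possible for any linear absorbing boundary.

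## I. Introduction

Oscillons are localized, oscillating solutions of nonlinear field equations that survive for very many periods. They were found in the $\phi^4$ model by Bogolubsky and Makhankov and rediscovered by Gleiser [1]. Following one numerically requires disposing of its radiation, which otherwise returns from the edge of the lattice.

Gleiser and Sornborger [2] did this with a friction coefficient $\gamma=\eta^2(\rho-\rho_0)^2$ beyond a radius $\rho_0$. Their adiabatic damping method reproduced large-lattice results to about a part in $10^5$, and followed two-dimensional oscillons for $10^7$ time units. Salmi and Hindmarsh [3] later reached $10^8$ time units with an absorbing boundary condition. They found that most of the radiation leaves at a low harmonic of the oscillon frequency, well above the mass threshold. Small oscillons radiate exponentially weakly [4], so it matters how the cost of a boundary grows with its accuracy.

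Friction layers have a long history [5]. Their accuracy was analyzed by Oskooi, Zhang, Avniel and Johnson [6], who found a reflection that falls as a power of $L$ for polynomial profiles, and roughly as $e^{-c\sqrt L}$ for a profile with an infinitely smooth onset. Profiles have also been designed semiclassically and optimized numerically [7]. For absorbing potentials in the Schrödinger equation, Soffer and Stucchio [8] give a heuristic width proportional to $\log(1/\epsilon)$. We know of no proof that friction alone can achieve this. Perfectly matched layers do converge exponentially [9], but they modify the spatial operator and generally need auxiliary fields. Friction needs neither, and it dissipates the energy of the full nonlinear equation.

Here we show that friction is enough. We add a weak modulation, or grating, to a linear ramp, and choose it to cancel the reflection to all orders of multiple scattering. Shaping a taper to cancel reflections goes back to Klopfenstein [10], and related corrections are used in quantum control [11]. The difficulty in our case is that the correction must be real, independent of frequency, and smaller than the friction it corrects. It must also work to exponential accuracy in a medium whose attenuation depends on frequency.

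Section II sets up the lattice and states the results. Section III constructs the grating, and Section IV derives the lower bounds. Section V gives two consequences for oscillon simulations, and Section VI summarizes.

## II. Lattice Techniques

### A. Radial lattice and reflection coefficient

Let $d=1,2$ or $3$, $\lambda=(d-1)/2$ and $\rho_j=jh$. In dimensionless units the lattice equation is

$$\ddot\phi_j+\gamma_j\dot\phi_j=\frac{(1+\lambda/j)\phi_{j+1}-2\phi_j+(1-\lambda/j)\phi_{j-1}}{h^2}-V'(\phi_j). \tag{1}$$

As in [2], we reserve the symbol $\rho_0$ for the radius at which damping starts, $\rho_0=Jh$. The *layer* consists of the sites $J<j<J+N$ and has width $L=Nh$. The friction $\gamma_j\ge0$ vanishes outside it. At the wall $j=J+N$ the field is held at the vacuum $\phi_{\rm vac}$, where $V=0$ and $V''=m^2>0$.

Define the weights

$$\mu_j=(\rho_j/\rho_0)^{d-1},\qquad \nu_j=\mu_j\Big(1+\frac\lambda j\Big)=\mu_{j+1}\Big(1-\frac{\lambda}{j+1}\Big).$$

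With a conservative treatment of the origin, the energy

$$E=h\sum_j\Big[\mu_j\big(\tfrac12\dot\phi_j^2+V\big)+\nu_j\frac{(\phi_{j+1}-\phi_j)^2}{2h^2}\Big]$$

obeys $\dot E=-h\sum_j\mu_j\gamma_j\dot\phi_j^2$.

For small waves write $\phi_j-\phi_{\rm vac}=u_je^{-i\omega t}$ and $v_j=\rho_j^\lambda u_j$. Then

$$\alpha_jv_{j+1}+\alpha_{j-1}v_{j-1}=(2\cos kh-i\omega h^2\gamma_j)v_j,\qquad \omega^2=m^2+\frac4{h^2}\sin^2\frac{kh}2. \tag{2}$$

Here $\alpha_j=1$ for $d=1,3$, and $\alpha_j=(j+\frac12)/\sqrt{j(j+1)}=1+O(j^{-2})$ for $d=2$.

Fix a *band* $0<k_1\le k\le k_2$, with $k_1<k_2$, and a maximal spacing $h_0$ with $k_2h_0<\pi/2$. For $m^2=2$ and $h=0.2$, the values used in [2], the band can contain the second through fifth harmonics of an oscillon. Unless stated otherwise, positive constants $c,C$ and those in $O(\cdot)$ depend only on $m,k_1,k_2,h_0$. We always take $h\le h_0$, and $\rho_0$ and $L$ larger than constants of this kind.

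Without friction, (2) has the solution $f(\rho_j,k)e^{ik\rho_j}$. For $d=1,3$ we have $f=1$, and for $d=2$

$$f(\rho,k)=\sqrt{\frac\rho\pi}\int_0^\infty e^{-\rho\tau}b(\tau)\frac{d\tau}{\sqrt\tau},\qquad b^2=\frac{(h\tau/2)\sin kh}{\sinh(h\tau/2)\,\sin(kh+ih\tau/2)},\qquad b(0)=1.$$

To check this, put $\Delta=\cosh(h\tau-ikh)-\cos kh$, so that $u_j\propto\int e^{(ik-\tau)\rho_j}\Delta^{-1/2}d\tau$. The recurrence turns the integrand into a multiple of $\partial_\tau[e^{(ik-\tau)\rho_j}\Delta^{1/2}]$, whose integral vanishes.

Let $k$ range over a bounded set at a positive distance from the ray $-i[0,\infty)$, with $h|{\rm Re}\,k|\le\pi/2$. Then $|\sin(kh+ih\tau/2)|\ge ch$, so $b$ and $b'$ are bounded. Hence

$$f=1+O(1/\rho),\qquad \partial_\rho f=O(1/\rho^2). \tag{3}$$

Put $f_j^\pm=f(\rho_j,\pm k)$. Take a nonzero solution of (2) that vanishes at the wall, and write

$$v_j=Af_j^+e^{ik\rho_j}+Bf_j^-e^{-ik\rho_j}\qquad (j=J,\ J+1).$$

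For real $k$, multiplying (2) by $\bar v_j$ and summing the imaginary parts gives

$$(|A|^2-|B|^2)\sin kh=\omega h^2\sum_j\gamma_j|v_j|^2. \tag{4}$$

The reflection coefficient $R=B/A$ thus has $|R|\le1$. We measure a layer by

$$\mathcal R=\max_{k_1\le k\le k_2}|R(k)|.$$

We also use the admittance $Y=-\nu_J(u_{J+1}-u_J)/(hu_J)$. For the purely outgoing wave it equals $Y_\infty=(1-e^{ikh})/h+O(1/\rho_0)$. On the band,

$$Y=\frac{Y_\infty+R'\,\overline{Y_\infty}}{1+R'},\qquad |R'|=|R|. \tag{5}$$

This relation defines $\mathcal R$ for any linear termination of the lattice.

### B. A ramp with a grating: thin layers for high accuracy

Let $x_j=\rho_j-\rho_0-L/2$ and $x_\pm=\max(\pm x,0)$. In the layer we take

$$\gamma_j=\gamma_j^0+\frac aL\,w_j(1+g_j),\qquad \gamma_j^0=\frac{\delta\,(x_j)_+}{L},\qquad w_j=e^{-\delta (x_j)_-^2/L}. \tag{6}$$

The ramp $\gamma^0$ occupies the outer half and does the absorbing. The second term is a low pedestal with a Gaussian onset, and it carries the grating $g$.

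**Theorem 1.** *There are constants $a,\delta,c>0$, independent of $h,\rho_0$ and $L$, with the following property. For each $h,\rho_0,L$ as above there are real numbers $|g_j|\le\frac12$ such that the positive profile (6) has*
$$\mathcal R\le e^{-cL}.$$

**Theorem 2.**

*(a) Every profile $\gamma\ge0$ has $\mathcal R\ge e^{-CL}$.*

*(b) Let $\gamma_j=\gamma_*S((\rho_j-\rho_0)/L)$, where $S$ is fixed, continuous on $[0,1]$ and positive on $(0,1]$. However $\gamma_*\ge0$ depends on $L$, we have $L^{-1}\log\mathcal R\to0$ as $L\to\infty$. For the quadratic profile of [2], $\mathcal R\ge L^{-C}$. For $S(t)=e^{-1/t}$, $\mathcal R\ge e^{-C\sqrt L}$.*

*(c) Every termination whose admittance is a rational function of $\omega$ of degree at most $n$, with $n\ge1$, has $\mathcal R\ge e^{-Cn}$.*

The least width that gives reflection $\epsilon$ is therefore of exact order $\log(1/\epsilon)$. Part (c) covers every linear boundary scheme with constant coefficients and $O(n)$ unknowns, including discrete perfectly matched layers. At fixed $h$, none of these improves on (6) by more than a constant factor in the number of unknowns.

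## III. Canceling the Reflection

We now prove Theorem 1. Throughout this section $0<\delta\le a\le1$ are small, and the constants do not depend on them.

### A. Local amplitudes

Let $\Omega$ be the set of complex $k$ within distance $4r$ of the band. Fix $r\le1$ so small that, on the closure of $\Omega$, the frequency $\omega(k)$ is analytic and

$${\rm Re}\,k\ge k_1/2,\qquad h_0\,{\rm Re}\,k<\pi/2,\qquad {\rm Re}\,q\ge c,\quad\text{where } q=\frac{\omega h}{2\sin kh}.$$

Define the local wavenumber $\kappa_j=k+O(\delta)$ by

$$2\cos\kappa_jh=2\cos kh-i\omega h^2\gamma_j^0 .$$

Since $\partial\kappa/\partial\gamma^0=iq+O(\delta)$, the sequence ${\rm Im}\,\kappa_j$ is nondecreasing for every $k\in\Omega$. Put

$$\Theta_J=kx_J,\qquad \Theta_{j+1}=\Theta_j+h\kappa_j,\qquad \Phi_j=e^{2i\Theta_j},\qquad \Psi_j=w_j\Phi_j .$$

We use these formulas, and those for $\gamma^0$ and $w$, for all $|x_j|\le2L$. They have three properties.

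First, $-\log|\Phi_j|$ is convex in $j$. Hence, on $\Omega$,

$$|\Phi_{i_1}\Phi_{i_2}^{-1}\Phi_{i_3}|\le|\Phi_{i_1-i_2+i_3}|\qquad(i_1\le i_2\le i_3). \tag{7}$$

Second, $\Psi_{j+1}=e^{ih\xi_j}\Psi_j$ with $\xi_j=2\kappa_j-(i/h)\log(w_{j+1}/w_j)$. On $\Omega$,

$$|\xi_j-2k|\le C\delta,\qquad |\xi_j-\xi_l|\le C\delta|x_j-x_l|/L. \tag{8}$$

Third, for $k$ in the band, $|\Phi_j|$ is nonincreasing and

$$|\Psi_j|\le Ce^{-c\delta x_j^2/L}. \tag{9}$$

In (9) the decay comes from $w$ on the inner side and from absorption on the outer side.

Insert the trial waves $z_j^\pm=f_j^\pm e^{\pm i\Theta_j}$ in (2), and call the left side minus the right side $e_j^\pm e^{\pm i\Theta_j}$. Subtracting the frictionless equation gives

$$\begin{aligned}e_j^\pm={}&i\omega h^2(\gamma_j-\gamma_j^0)f_j^\pm+f_j^\pm\big(e^{\mp i\kappa_{j-1}h}-e^{\mp i\kappa_jh}\big)\\&+(\alpha_jf_{j+1}^\pm-f_j^\pm)\big(e^{\pm i\kappa_jh}-e^{\pm ikh}\big)\\&+(\alpha_{j-1}f_{j-1}^\pm-f_j^\pm)\big(e^{\mp i\kappa_{j-1}h}-e^{\mp ikh}\big).\end{aligned}$$

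The last three terms vanish for $x_j\le0$. For $x_j>0$ they are $O(h^2\delta/L)$, by (3) and because $\rho_j\ge L/2$.

Define $A_j,B_j$ by $v_l=A_jz_l^++B_jz_l^-$ for $l=j,j+1$. Variation of constants turns (2) into

$$\binom{A_j}{B_j}=(1+W_j)\binom{A_{j-1}}{B_{j-1}},\qquad W_j=\frac1{D_j}\begin{pmatrix}-f_j^-e_j^+&-f_j^-e_j^-\,\Phi_j^{-1}\\ f_j^+e_j^+\,\Phi_j&f_j^+e_j^-\end{pmatrix}, \tag{10}$$

where

$$D_j=\alpha_j(z_j^-z_{j+1}^+-z_j^+z_{j+1}^-)=2i\sin kh\,[1+O(\delta+1/\rho_0)].$$

For the moment allow complex $g_j$ with $|g_j|\le2$. Apart from the displayed factors $\Phi_j^{\pm1}$, every entry of $W_j$ is bounded on $\Omega$ by $Cahw_j/L$. Moreover,

$$(W_j)_{21}=\frac{ah}L\,q\,\Psi_j\,[1+g_j+O(\delta/a+1/\rho_0)]. \tag{11}$$

Let $M=(1+W_{J+N-1})\cdots(1+W_{J+1})$. The wall imposes $B_{J+N-1}=\beta A_{J+N-1}$, with $\beta=-\Phi_{J+N}f^+_{J+N}/f^-_{J+N}$. Up to a phase, therefore,

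$$R=-\frac{M_{21}-\beta M_{11}}{M_{22}-\beta M_{12}}=-\frac{M_{21}}{M_{22}}+\frac{\beta\det M}{M_{22}(M_{22}-\beta M_{12})}. \tag{12}$$

Expand the product $M$. In each term of $M_{22}$ and of $\beta M_{12}$, the factors $\Phi^{\pm1}$ pair into ratios $\Phi_l/\Phi_j$ with $l>j$. On the band these ratios have modulus at most one. Thus $M_{22}=1+O(a)$ and $\beta M_{12}=O(a)$. Also $\det M=1+O(a)$, and $\beta=O(e^{-c\delta L})$ by (9). It follows that

$$|R|\le C|M_{21}|+Ce^{-c\delta L}. \tag{13}$$

### B. Multiple scattering

A *source* is a family $H=(H_j(k))$ of bounded analytic functions on $\Omega$, one for each site of the layer. Put

$$\|H\|=\max_j\sup_\Omega|H_j|,\qquad \langle H\rangle=\frac hL\sum_jH_j\Psi_j .$$

A grating is a source that is real and independent of $k$. We claim that

$$M_{21}=aq\,\langle1+g+\mathcal N(g)\rangle,\qquad \|\mathcal N(g)\|\le C(a+\delta/a+1/\rho_0) \tag{14}$$

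for all complex $g$ with $\|g\|\le2$, where $\mathcal N$ is polynomial in $g$.

Terms of $M_{21}$ with one factor $W$ have this form by (11). A term with $n\ge2$ factors has an odd number of off-diagonal ones, at sites $i_1<\dots<i_{2l+1}$. These contribute $\Phi_{i_1}\Phi_{i_2}^{-1}\cdots\Phi_{i_{2l+1}}$. Assign the term to the site

$$i_*=i_1-i_2+\dots+i_{2l+1}\in[i_1,i_{2l+1}].$$

Applying (7) repeatedly to the last three indices bounds the product of the $\Phi$'s by $|\Phi_{i_*}|$. This is Szegő's inequality for alternating sums [12]. Since $w_{i_1}\le w_{i_*}$ and $w\le1$, the term equals $\Psi_{i_*}$ times an analytic function bounded on $\Omega$ by $(Cah/L)^n$.

Given $i_*$, a term is determined by its $n-1$ sites other than $i_1$, and by which of them are off-diagonal. So there are at most $(2N)^{n-1}/(n-1)!$ such terms. Summing over $n\ge2$ with $Nh=L$ gives at most $(Cah/L)(e^{2Ca}-1)$ at each site. This contributes $O(a)$ to $\mathcal N$ and proves (14).

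Next we treat the pedestal. With $t_j=h/(e^{ih\xi_j}-1)$ we have $h\Psi_j=t_j(\Psi_{j+1}-\Psi_j)$. Summing by parts and using (8) and (9), we find on the band

$$\langle1\rangle=\langle H^0\rangle+O(e^{-c\delta L}),\qquad H_j^0=\frac{t_{j-1}-t_j}h,\qquad \|H^0\|\le\frac{C\delta}L. \tag{15}$$

### C. Replacing a source by a grating

The main step is that a grating can imitate any source.

**Lemma.** *For small $\delta$ there is a real-linear map $\mathcal T$ from sources to gratings such that $\|\mathcal TH\|\le C\|H\|$ and, on the band,*
$$|\langle\mathcal TH\rangle-\langle H\rangle|\le Ce^{-c\delta L}\|H\|.$$

*Proof.* Let $I_n=[2k_1-nr,\,2k_2+nr]$. Fix a smooth function $0\le\chi_0\le1$ that equals one on $I_2$ and is supported in $I_3$. Define the entire function

$$\chi(\zeta)=\sqrt{\frac L{4\pi}}\int\chi_0(u)\,e^{-L(\zeta-u)^2/4}du .$$

Taking absolute values under the integral gives

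$$\begin{aligned}|\chi|+|\chi'|+|\chi''|&\le Ce^{L({\rm Im}\,\zeta)^2/4}&&\text{everywhere},\\ |\chi|+|\chi'|&\le Ce^{L[({\rm Im}\,\zeta)^2-r^2]/4}&&\text{for }{\rm Re}\,\zeta\in\partial I_4,\\ |\chi-1|&\le e^{L[({\rm Im}\,\zeta)^2-r^2]/4}&&\text{for }{\rm Re}\,\zeta\in I_1 .\end{aligned} \tag{16}$$

By (8) and Rouché's theorem, $k\mapsto\xi_j(k)$ has an analytic inverse on the $7r$-neighborhood of $I_0$, with values in $\Omega$. Let $\tilde H_j$ be $H_j$ expressed in the variable $\xi_j$, and put

$$K_j(y)=\frac1{2\pi}\int_{I_4}\chi(\zeta)\tilde H_j(\zeta)e^{-i\zeta y}d\zeta .$$

We use this kernel for $y\in h\mathbb Z$ with $|y|<y_0$, and set it to zero otherwise. Here $y_0$ is the largest odd multiple of $h/2$ not exceeding $rL/4$.

*Decay of the kernel.* Move the contour to ${\rm Im}\,\zeta=-2y/L$, keeping its ends fixed. On the horizontal part, $|e^{-i\zeta y}|=e^{-2y^2/L}$, while $\chi$ and its first two derivatives are $O(e^{y^2/L})$. For $|y|\ge1$ integrate by parts twice there, using Cauchy's estimates for $\tilde H_j$. By (16), the end terms and the vertical parts are $O(e^{-r^2L/4})\|H\|$. Since $y^2/L\le r^2L/16$, we obtain

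$$|K_j(y)|\le C\|H\|\,(1+|y|)^{-2}e^{-y^2/L}. \tag{17}$$

*Fourier sum of the kernel.* Let $k$ be in the band and $\xi=\xi_j(k)$, so that $|{\rm Im}\,\xi|\le C\delta$. Summing the geometric series gives

$$h\sum_yK_j(y)e^{i\xi y}=\frac1{2\pi}\int_{I_4}\chi\tilde H_j\,\frac{h\sin[(\xi-\zeta)y_0]}{\sin[(\xi-\zeta)h/2]}\,d\zeta .$$

Move the contour down to ${\rm Im}\,\zeta=-2y_0/L$, which lies below $\xi$ when $\delta$ is small. Split the sine in the numerator into exponentials. Leave $e^{i(\xi-\zeta)y_0}$ on this contour, and move $e^{-i(\xi-\zeta)y_0}$ up to ${\rm Im}\,\zeta=2y_0/L$. The pole at $\zeta=\xi$ contributes $\chi(\xi)H_j(k)$.

On both contours $h/\sin[(\xi-\zeta)h/2]$ is bounded. By (16), the horizontal parts are $O(e^{-y_0^2/L+C\delta y_0})\|H\|$ and the vertical parts are $O(e^{-r^2L/4+C\delta y_0})\|H\|$. For small $\delta$ both are $O(e^{-cL})\|H\|$, and $\chi(\xi)=1+O(e^{-cL})$.

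Now replace $\xi$ by $-\bar\xi$. Because $h_0{\rm Re}\,k<\pi/2$ on the closure of $\Omega$, the same contours cross no pole, and the sum is $O(e^{-cL})\|H\|$. Taking its complex conjugate and adding, we find that the real kernel $\mathcal K_j=2\,{\rm Re}\,K_j$ satisfies

$$H_j(k)=h\sum_y\mathcal K_j(y)e^{i\xi_jy}+O(e^{-cL})\|H\|\qquad\text{on the band}. \tag{18}$$

*Variation of the wavenumber.* For $y=x_l-x_j$ write $\Psi_je^{i\xi_jy}=\Lambda_{jl}\Psi_l$. By (8), $\Lambda_{jl}=\exp O(\delta y^2/L)$ on all of $\Omega$. For small $\delta$ this gives

$$|\Lambda_{jl}-1|\le C\delta\,e^{y^2/L}. \tag{19}$$

Multiply (18) by $h\Psi_j/L$ and sum over $j$. Terms with $l$ outside the layer have $|x_l|\ge L/2$. By (9), (17) and (19), they total $O(e^{-c\delta L})\|H\|$. Thus, on the band,

$$\langle H\rangle=\langle g'\rangle+\langle H'\rangle+O(e^{-c\delta L})\|H\|,$$

where

$$g'_l=h\sum_j\mathcal K_j(x_l-x_j),\qquad H'_l=h\sum_j\mathcal K_j(x_l-x_j)(\Lambda_{jl}-1).$$

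Here $g'$ is a grating with $\|g'\|\le C\|H\|$. The remainder $H'$ depends on $k$ only through $\Lambda$, so it is a source on the *same* domain $\Omega$. The Gaussians in (17) and (19) cancel, and so $\|H'\|\le C\delta\|H\|\le\frac12\|H\|$.

We can therefore repeat the step with $H'$ in place of $H$, indefinitely. Let $\mathcal TH$ be the sum of the gratings produced. This sum and the sum of the errors both converge geometrically, and every step is real-linear. ∎

### D. The grating

Consider the map

$$g\mapsto-\mathcal T\big(H^0+\mathcal N(g)\big) \tag{20}$$

on gratings with $\|g\|\le1$. The bound (14) holds for complex $g$ with $\|g\|\le2$. By Cauchy's estimate it therefore also bounds the Lipschitz constant of $\mathcal N$ on the unit ball.

Choose $a$ small, then $\delta/a$ small, and then the lower bound on $\rho_0$ large. By (14), (15) and the Lemma, the map (20) is a contraction with values in $\|g\|\le\frac12$. At its fixed point, on the band,

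$$M_{21}=aq\big[\langle g\rangle+\langle H^0+\mathcal N(g)\rangle\big]+O(e^{-c\delta L})=O(e^{-c\delta L}).$$

Since $\delta$ is now fixed and $L$ is large, (13) gives Theorem 1. ∎

The theorem passes to the continuum. As $h\to0$ the profiles are uniformly bounded, so a subsequence converges weakly to a nonnegative profile. In the integrated form of (2), the solutions and their difference quotients then converge uniformly. Hence $R(k)$ converges and keeps the same bound.

## IV. Analytical Estimates for the Minimum Reflection

### A. Friction layers

Exponential lower bounds from causality are due to Rozanov [13], for electromagnetic absorbers. We adapt that idea so that it also detects how quickly the friction turns on.

Put $s=-i\omega$ and $\sigma=\sqrt{s^2+m^2}$, and let ${\rm Re}\,s>0$. Extend $u$ by zero beyond the wall. Summation by parts gives

$$Y|u_J|^2=\sum_{j\ge J}\nu_j\frac{|u_{j+1}-u_j|^2}h+h\sum_{j>J}\mu_j(\sigma^2+s\gamma_j)|u_j|^2. \tag{21}$$

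Each of $1/\sigma$, $\sigma$ and $s/\sigma$ has positive real part. Hence $u_J\ne0$ and ${\rm Re}(Y/\sigma)>0$. The same holds for $Y_\infty$, which continues to ${\rm Re}\,s>0$ as the admittance of the decaying frictionless solution. The function

$$F(s)=\frac\sigma{\sigma+Y_\infty}-\frac\sigma{\sigma+Y}=\frac{\sigma(Y-Y_\infty)}{(\sigma+Y)(\sigma+Y_\infty)}$$

is therefore analytic. It has $|F|\le1$, since both fractions in the difference lie in the disk $|z-\frac12|\le\frac12$.

On the band, (5) gives $|F|\le C\mathcal R$. The two-constants theorem then yields

$$\mathcal R\ge c\,|F(1)|^p. \tag{22}$$

Here $1/p>0$ is a lower bound, uniform in $h$, for the harmonic measure of the band seen from $s=1$.

At $s=1$, normalize $u_J=1$, and let $U$ be the decaying frictionless solution with $U_J=1$. Let $Q$ be the quadratic form (21) with $\gamma=0$. Since $U$ minimizes $Q$,

$$Y-Y_\infty=Q(u-U)+h\sum_j\mu_j\gamma_ju_j^2. \tag{23}$$

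For a decaying real sequence $\varepsilon$ and $l>J$, telescoping gives

$$\varepsilon_l^2\le\sum_{j\ge l}\Big[\frac{(\varepsilon_{j+1}-\varepsilon_j)^2}h+h\varepsilon_j^2\Big].$$

The weights are nondecreasing and $\nu_j\ge\mu_j$, so $\mu_l\varepsilon_l^2\le Q(\varepsilon)$. Also, (3) at imaginary $k$ gives $\mu_lU_l^2\ge\frac12e^{-2\sigma(\rho_l-\rho_0)}$.

For $h\le\ell<L$, let $\Gamma(\ell)=h\sum\gamma_j$, summed over $0<\rho_j-\rho_0\le\ell$. Let $l$ minimize $\mu_lu_l^2$ among these sites. Then (23) gives

$$Y-Y_\infty\ge\mu_l\big[(u_l-U_l)^2+\Gamma u_l^2\big]\ge\frac{\Gamma}{1+\Gamma}\,\mu_lU_l^2 .$$

Since $Y_\infty\le C$, we have $F(1)\ge c\min(1,Y-Y_\infty)$. With $\sigma=\sqrt{1+m^2}$, (22) becomes

$$\mathcal R\ge c\big[e^{-2\sigma\ell}\min(1,\Gamma(\ell))\big]^p. \tag{24}$$

If we take $l$ at the wall instead, where $u_l=0$, we get $\mathcal R\ge ce^{-2p\sigma L}$. This proves Theorem 2(a).

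Now consider a stretched profile, and let constants depend on $S$. Suppose first that $\gamma_*L$ is below a small constant. Then (10), used with $\gamma^0=0$, gives $M=1+O(\gamma_*L)$, while $|\beta|=1$. By (12), $\mathcal R\ge\frac12$.

Otherwise $\Gamma(tL)\ge ct\min_{[t/2,t]}S$ for $6h_0/L\le t<1$. In both cases,

$$\mathcal R\ge c\Big[t\,e^{-2\sigma tL}\min_{[t/2,t]}S\Big]^p .$$

At fixed $t$ this gives $\limsup L^{-1}\log(1/\mathcal R)\le2p\sigma t$, and $t$ is arbitrarily small. For $S=t^2$ take $t=6h_0/L$. For $S=e^{-1/t}$ take $t=L^{-1/2}$. This proves Theorem 2(b).

### B. General terminations

Part (c) follows from a standard argument of rational approximation [14]. Write $Y=P_1(\omega)/P_2(\omega)$, with polynomials of degree at most $n$ and $\max|P_2|=1$ on the band. We may assume $\mathcal R\le\frac12$. By (5), the function

$$G(k)=P_1(\omega(k))-P_2(\omega(k))\,Y_\infty(k)$$

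is $O(\mathcal R)$ on the band, and $P_1$ is bounded there.

Join the band to its mirror image $[-k_2,-k_1]$ by a fixed path passing just above $k=0$. On a fixed neighborhood of the two intervals and the path, $G$ is analytic. The Bernstein–Walsh bound on the growth of polynomials gives $|G|\le C^n$ there. By the two-constants theorem, $|G|\le C^n\mathcal R^{\theta}$ on both intervals, for a constant $\theta>0$.

On the other hand, $\omega(k)$ is even and $Y_\infty(-k)=\overline{Y_\infty(k)}$. Hence

$$|G(k)-G(-k)|=2|P_2|\,|{\rm Im}\,Y_\infty|,$$

which is at least $c$ where $|P_2|=1$. Thus $C^n\mathcal R^\theta\ge c$, and Theorem 2 is proved. ∎

## V. Consequences for Oscillons

A damping layer can disturb an oscillon by returning its radiation, or by draining energy from its evanescent tail. When the field in the layer is treated as linear, the profile (6) suppresses both effects exponentially.

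For the first, let $V\ge0$ be harmonic in the layer, with no further restriction on the nonlinearity inside. Suppose the sites $j\ge J$ start at rest in the vacuum. Every $\gamma_j$ in the layer is positive, so the velocities there are square integrable in time. Their Fourier transforms obey (2) and define amplitudes $A(\omega)$ and $B(\omega)$. The energy sent into the layer in the band is

$$E_{\rm out}=\frac{\rho_0^{1-d}}\pi\int_{\rm band}\frac{\sin kh}{\omega h}|A|^2d\omega,$$

and the returned energy $E_{\rm in}$ is the same integral with $B$ in place of $A$. By (4) and Plancherel's theorem, $E_{\rm out}-E_{\rm in}$ is at most the dissipated energy, and so at most $E(0)$. Since $E_{\rm in}\le\mathcal R^2E_{\rm out}$,

$$E_{\rm in}\le\frac{e^{-2cL}}{1-e^{-2cL}}\,E(0).$$

This bound holds for the entire run, however long it lasts.

For the second, fix a frequency $0<\omega<m$ and define $\kappa_0>0$ by $2\cosh\kappa_0h=2+h^2(m^2-\omega^2)$. The lattice equation implies

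$$2\cosh(\kappa_0h)\,|u_j|\le(1+\lambda/j)|u_{j+1}|+(1-\lambda/j)|u_{j-1}|.$$

The sequence $e^{-\kappa_0\rho_j}$ obeys the reverse inequality. The maximum principle therefore gives $|u_j|\le|u_J|e^{-\kappa_0(\rho_j-\rho_0)}$.

In the first quarter of the layer, $\gamma_j\le Ce^{-\delta L/16}$. In the rest, $|u_j|^2\le|u_J|^2e^{-\kappa_0L/2}$. The mean power drained from the tail is thus

$$\tfrac12\omega^2h\sum_j\mu_j\gamma_j|u_j|^2\le Ce^{-cL}|u_J|^2,$$

with constants that now also depend on $\omega$.

## VI. Summary and Outlook

The least reflection that a friction layer of width $L$ can achieve on a fixed band lies between $e^{-CL}$ and $e^{-cL}$. For accuracy $\epsilon$, the quadratic profile of [2] needs a width that grows as a power of $1/\epsilon$. The smooth onset $e^{-1/t}$ needs at least order $\log^2(1/\epsilon)$. The profile (6) needs order $\log(1/\epsilon)$, and no linear termination improves on that order. Only the coefficients $\gamma_j$ change, so the equation of motion and its energy inequality stay as they were.

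The results have limits. They concern linear waves in the layer, continuous time, and the three-point Laplacian or its continuum limit. The band must stay away from the mass threshold. We have not optimized the constants or run simulations, and we do not claim that (6) reflects less than a perfectly matched layer of equal width.

The best constant in the exponent remains to be found, as does its behavior when $k_1\to0$. It would also be useful to treat the fourth-order stencil of [2], and nonspherical oscillons, for which one grating must serve several angular momenta at once.
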